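\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\cfq}{\overline{\mathbb F}_q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Sw}{\mathrm{Sw}}

\begin{document}

\title[Rational points of singular hypersurfaces]{A Bertini theorem for
Deligne's estimate and the number of points of singular hypersurfaces
over an arbitrary finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a projective hypersurface over $\fq$ of dimension $r$ and
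degree $d$, with singular locus of dimension at most $s\le r-3$. Let
$b$ be the primitive middle Betti number of a nonsingular hypersurface
of dimension $r-s-1$ and degree $d$. We prove that, for every $q$,
$$\big||V(\fq)|-|\Pp^r(\fq)|\big|\le (b+C)\,q^{(r+s+1)/2},$$
where $C$ depends only on $r-s$. The coefficient is optimal up to the
value of $C$, which cannot be $0$ in general. The proof shows that most
$\fq$--linear sections of $V$ of dimension $r-s-1$ satisfy Deligne's
estimate, whether or not they are singular. We also obtain an explicit
estimate for arbitrary complete intersections.
\end{abstract}
\maketitle

\section{Introduction}
Write $\Pp^n$ and $\A^n$ for the projective and affine spaces over an
algebraic closure $\cfq$ of the finite field $\fq$, and put
$p_r:=q^r+\cdots+q+1$. Consider a complete intersection
$V\subset\Pp^n$ of dimension $r$, defined by forms over $\fq$ of
degrees $d_1,\dots,d_{n-r}\ge2$. Suppose that its singular locus has
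dimension at most $s$, where $0\le s\le r-2$. We set
$$\delta:=\prod_i d_i,\qquad D:=\sum_i(d_i-1),\qquad m:=r-s-1,$$
and denote by $b_a$ the primitive middle Betti number of a nonsingular
complete intersection of dimension $a$ with the same degrees. For
hypersurfaces of degree $d$,
$$b_a=\big((d-1)^{a+2}+(-1)^a(d-1)\big)/d .$$

For nonsingular $V$, P. Deligne \cite{De74} proved that
$||V(\fq)|-p_r|\le b_rq^{r/2}$. In the singular case C. Hooley and
N. Katz \cite{Ho} showed that the error is $O(q^{(r+s+1)/2})$, and
S. Ghorpade and G. Lachaud \cite{GL} obtained
\begin{equation}\label{eq:GL}
\big||V(\fq)|-p_r\big|\le b_m\,q^{(r+s+1)/2}
+9\cdot2^{n-r}\big((n-r)\max_i d_i+3\big)^{n+1}q^{(r+s)/2}.
\end{equation}
Cones show that the coefficient $b_m$ cannot be lowered. The question
is therefore how much must be added to $b_m$ in order to dispense with
the second term. We call this quantity the \emph{excess}.

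By means of an effective Bertini smoothness theorem, A. Cafure,
G. Matera and M. Privitelli \cite[Theorem 1.3]{CMP} removed the
exponential dependence on $n$ in two cases:
\begin{equation}\label{eq:CMP}
\big||V(\fq)|-p_r\big|\le
\begin{cases}
b_1q^{r-1/2}+14D^2\delta^2q^{r-1}&\text{if }s=r-2,\\
14D^3\delta^2q^{r-1}&\text{if }s=r-3.
\end{cases}
\end{equation}
For any $s$, Matera, M. P\'erez and Privitelli \cite{MPP} obtained the
excess $2\sqrt\delta+1$, provided that $q>2(s+1)D^m(D+m+1)\delta$. More
recently, D. Wan and D. Zhang \cite{WZ} bounded the individual Betti
numbers of complete intersections. Their specialization and Lefschetz
arguments lead to
\begin{equation}\label{eq:WZ}
\big||V(\fq)|-p_r\big|\le\sum_{a=m}^rb_a\,q^{r-a/2}.
\end{equation}

For hypersurfaces the problem is nontrivial as soon as $q$ is of order
$d^2$. However, \cite{MPP} requires $q$ to be at least of order
$d^{m+2}$, and its excess is unbounded in $d$. The excess in
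\eqref{eq:WZ} is at least of order $d^{m+2}q^{-1/2}$. This is
comparable to $b_m$ when $q$ is near $d^2$, and is bounded only when
$q$ is at least of order $d^{2m+4}$.

\subsection{Our contributions}
The restriction on $q$ in \cite{MPP} comes from the need for
nonsingular linear sections. We show that the singularities of a
typical section do no harm.

\begin{theorem}\label{th:bertini}
For each $m\ge2$ there is a constant $C_m$ with the following property.
Let $V\subset\Pp^{r+1}$ be a hypersurface over $\fq$ of degree $d\ge2$,
with singular locus of dimension at most $s=r-m-1\ge0$. Assume that
$q\ge d^2/4$. Then, for all but a proportion at most $C_m/d$ of the
$(s+1)$--tuples of linear forms over $\fq$, the corresponding section
$W$ of $V$ has dimension $m$ and satisfies
$\big||W(\fq)|-p_m\big|\le b_m\,q^{m/2}$.
\end{theorem}

From this we deduce our main result: the excess is bounded
independently of the field, of the degree and of the dimension.

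\begin{theorem}\label{th:main}
For each $m\ge2$ there is a constant $C_m$ such that, for every $q$ and
every hypersurface $V\subset\Pp^{r+1}$ over $\fq$ of degree $d\ge2$
with singular locus of dimension at most $s=r-m-1\ge0$,
\begin{equation}\label{eq:main}
\big||V(\fq)|-p_r\big|\le(b_m+C_m)\,q^{(r+s+1)/2}.
\end{equation}
For every $\varepsilon>0$ there is $K=K(m,\varepsilon)$ such that $C_m$
may be replaced by $\varepsilon$ whenever $q\ge Kd^2$. Both assertions
also hold for the smooth locus $V_{\rm sm}$ in place of $V$.
\end{theorem}

For instance, when $s=r-3$ the coefficient $14(d-1)^3d^2$ of
\eqref{eq:CMP} becomes $(d-1)(d^2-3d+3)+C_2$, with $C_2$ an absolute
constant. One might hope that \eqref{eq:main} holds with $C_m=0$ over
all finite fields. This is false for every odd $m$, as we show in
Section \ref{sec:sharp}. We do not determine the least admissible
$C_m$, and we do not prove \eqref{eq:main} for $m=1$ or in higher
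codimension. In those cases the first part of our argument gives the
following explicit improvement of \eqref{eq:CMP}.

\begin{theorem}\label{th:ci}
Let $V$ be a complete intersection as at the beginning of this
introduction, with $0\le s\le r-2$. For every $q$,
$$\big||V(\fq)|-p_r\big|\le b_m\,q^{(r+s+1)/2}
+7D^{r-s}\delta\,q^{(r+s)/2}+4\delta^2q^s.$$
\end{theorem}

The singularities of a section $W$ create cohomology above the middle
degree, which worsens the estimate. They also lower the middle Betti
number, which improves it. In Sections \ref{sec:above} and
\ref{sec:middle} we measure both effects by the Hilbert function of the
singular scheme. With the average bounds of Section \ref{sec:average},
we show in Section \ref{sec:bertini} that the second effect prevails
for most sections. The passage from the sections to $V$ is a second
moment argument of the kind used in \cite{Ho}, \cite{MPP} and
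\cite{Sl}.

\section{Notations and preliminary results}
Geometric objects are taken over $\cfq$, and ``general'' means ``in a
suitable dense open set''. Cohomology has coefficients in $\Ql$, where
$\ell$ differs from the characteristic $p$. Tate twists are omitted.
For a linear form $y$ we denote by $\cL_y$ the pullback by $y$ of a
fixed nontrivial Artin--Schreier sheaf. We use the standard properties
of perverse sheaves and of the Fourier transform, for which see
\cite{KW}. In particular, $\Ql[w]$ is perverse on a local complete
intersection of pure dimension $w$ \cite[III.6.5]{KW}.

\subsection{Cohomology of complete intersections}
Let $W\subset\Pp^{w+c}$ have dimension $w$ and be defined by $c$ forms
of degrees $d_1,\dots,d_c$. It may be reducible or nonreduced. It has
at most $\delta$ components and at most $\delta p_w$ rational points.
The map $H^i(\Pp^{w+c})\to H^i(W)$ is bijective for $i<w$ and injective
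for $i\le2w$. We put
$$\beta_a(W):=\dim H^{2w-a}(W)-\dim H^{2w-a}(\Pp^w)\qquad(0\le a\le w).$$
If $W$ is defined over $\fq$, the trace formula and \cite{De80} give
\begin{equation}\label{eq:trace}
\big||W(\fq)|-p_w\big|\le\sum_{a=0}^w\beta_a(W)\,q^{w-a/2}.
\end{equation}
For $V$ as in the introduction, Katz \cite[Appendix]{Ho} proved that
\begin{equation}\label{eq:katz}
\beta_a(V)=0\qquad(a<m).
\end{equation}

We use the weak Lefschetz theorem in the following form (cf.
\cite[\S3.4]{Ka93}). If $X$ is locally closed of dimension at most $w$
in a projective space and $H$ is a general hyperplane, then
\begin{equation}\label{eq:WL}
H^k_c(X\cap H)\cong H_c^{k+2}(X)\qquad(k\ge w).
\end{equation}
Indeed, let $\mathcal F$ be the constant sheaf of $X$ extended by zero.
By Artin's vanishing theorem it has no cohomology in degrees greater
than $w$ on the complement of $H$. Moreover
$i^!\mathcal F=i^*\mathcal F[-2]$ for the inclusion $i$ of a general
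$H$.

Let $\widehat W$ be the affine cone of $W$, let $y$ be a linear form,
possibly zero, and put $W_y:=W\cap\{y=0\}$. The punctured cone is the
complement of the zero section in a line bundle over $W$. Integrating
$\cL_y$ along the fibers of this bundle we obtain, for $k\ge0$, an
exact sequence
\begin{equation}\label{eq:cone}
H^{k-1}(W_y)\to H^{k+1}(W)\to H_c^{k+2}(\widehat W,\cL_y)
\to H^k(W_y)\to H^{k+2}(W).
\end{equation}
For $y=0$ the outer maps are, up to sign, multiplication by the
hyperplane class. Hence, for $w\ge1$, the group $H_c^{w+1}(\widehat W)$
is the primitive quotient $H^w(W)/H^w(\Pp^{w+c})$.

The next lemma is the specialization principle of \cite{WZ}.

\begin{lemma}\label{lem:semi}
Let $T$ be smooth and connected, and let $K$ be a complex on
$\A^N\times T$ such that $K[\dim T]$ is perverse. For each $t\in T$,
the specialization map from $H^0_c(\A^N,K_t)$ to the corresponding
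group of the geometric generic fiber is injective.
\end{lemma}
\begin{proof}
Let $M$ be the direct image of $K$ on $T$ with compact supports. By
Artin's theorem $M[\dim T]\in{}^pD^{\ge0}$. Hence $M\in D^{\ge0}$, and
$i^!M\in D^{\ge1}$ for the inclusion $i$ of any proper closed subset.
Thus $\mathcal H^0(M)$ has no nonzero local section supported on such a
subset.
\end{proof}

Applying the lemma to affine cones we get $\beta_w(W)\le b_w$, which is
obvious for $w=0$. Further, let $W$ be the special fiber of a
one--parameter family with nonsingular general fiber, with $w\ge1$.
Then inertia fixes a subspace of dimension at least $\beta_w(W)$ in the
primitive cohomology of the generic fiber.

\subsection{Hilbert functions}
Let $Z\subset\Pp^n$ be a closed subscheme with ideal sheaf $\fa$. We
denote by $h_Z(t)=h_\fa(t)$ the codimension of $H^0(\fa(t))$ in the
space of forms of degree $t$. Choose the hyperplane at infinity away
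from the associated points of $Z$. Then $h_\fa(t)$ is the number of
standard monomials of degree at most $t$ for a graded monomial order,
so it is nondecreasing in $t$. If $x^u$ is standard for $\fa^k$, then
$x^{\lfloor u/k\rfloor}$ is standard for $\fa$. Therefore
\begin{equation}\label{eq:hilb}
h_\fa(kt)\le h_{\fa^k}(kt)\le k^nh_\fa(t).
\end{equation}
The first part of the following lemma is a global form of Lech's
inequality.

\begin{lemma}\label{lem:vol}
Let $\fa\ne0$ be such that $\fa(d)$ is globally generated. On the
blow--up of $\fa$, let $E$ be the exceptional divisor and $L$ the
pullback of $\cO(d)$. Put $\Delta:=L^n-(L-E)^n$. Then
$\Delta\le n!\,h_\fa(d)$. If $\fa$ is locally generated by $n+1$
elements, then also $h_\fa(d)\le(n+1)^n\Delta$.
\end{lemma}
\begin{proof}
Since $L-E$ is globally generated, the asymptotic Riemann--Roch theorem
gives $h_{\fa^k}(kd)=\Delta k^n/n!+O(k^{n-1})$. The first assertion now
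follows from \eqref{eq:hilb}.

For the second, let $\rho$ be a power of $p$ and $k:=(n+1)\rho$. Then
$\fa^k$ is contained in the Frobenius power $\fa^{[\rho]}$. The
polynomial ring is free over its subring of $\rho$th powers, with basis
the monomials $x^v$ with $0\le v_i<\rho$. Hence the monomials
$x^{\rho u+v}$, with $x^u$ standard for $\fa$, are independent modulo
$\fa^{[\rho]}$. As $kd\ge\rho(d+n)$, we get
$h_{\fa^k}(kd)\ge\rho^nh_\fa(d)$. Now let $\rho\to\infty$.
\end{proof}

\subsection{Locally trivial perturbations}
We need a version of Tougeron's implicit function theorem \cite{To}.

\begin{lemma}\label{lem:toug}
Let $R$ be a strictly henselian discrete valuation ring with
uniformizer $t$, and let $\cO$ be the henselization of
$R[x_1,\dots,x_n]$ at $(t,x)$. Let $\phi\in(t,x)R[x]$ have partial
derivatives $\phi_i$, and put $\fc:=(\phi,\phi_1,\dots,\phi_n)\cO$. If
$\eta\in t\fc^2$, then $\cO/(\phi)\cong\cO/(\phi+\eta)$ as
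$R$--algebras.
\end{lemma}
\begin{proof}
After multiplying $\phi+\eta$ by a unit, we may assume that
$\eta=\sum a_{ij}\phi_i\phi_j$ with $a_{ij}\in t\cO$. Write
$\phi(x+\xi)=\phi+\sum\phi_i\xi_i+\sum Q_{kl}(x,\xi)\xi_k\xi_l$ and
substitute $\xi_i=\sum_jy_{ij}\phi_j$. Then $\phi(x+\xi)=\phi+\eta$
provided that
$$y_{ij}+\sum_{k,l}Q_{kl}(x,\xi)\,y_{ki}y_{lj}=a_{ij}
\qquad(1\le i,j\le n).$$
By Hensel's lemma this system has a solution in $t\cO$. The
substitution $x\mapsto x+\xi$ is the identity modulo $t$, so it defines
an automorphism of $\cO$.
\end{proof}

\section{Average Betti numbers of linear sections}\label{sec:average}
\subsection{Degrees of a perverse sheaf}
Let $P$ be perverse on $\A^N$ and let $0\le i\le N$. For a general
affine subspace $A$ of codimension $i$ and a general linear form $y$,
we put
$$\deg_iP:=\dim H_c^{-i}(A,P\otimes\cL_y).$$
The complex $P|_A[-i]$ and its Fourier transform are perverse. Hence
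the cohomology in all other degrees vanishes, and $\deg_i$ is additive
in short exact sequences. We apply Lemma \ref{lem:semi} over the space
of pairs formed by an affine embedding $\A^{N-i}\to\A^N$ and a linear
form, for which the evaluation map is smooth. It shows that, for
\emph{every} $A$ of codimension $i$ and every $y$,
\begin{equation}\label{eq:degsemi}
\dim H_c^{-i}(A,P\otimes\cL_y)\le\deg_iP.
\end{equation}

The next result is an analogue of the Schwartz--Zippel lemma. For
$|\Omega|=1$ it is a global counterpart of the bounds for stalks by
polar multiplicities due to D. Massey and W. Sawin (see \cite{Sa}).

\begin{proposition}\label{prop:SZ}
For every nonempty finite set $\Omega\subset\cfq$ and $0\le j\le N$,
$$\sum_{y\in\Omega^N}\dim H^j_c(\A^N,P\otimes\cL_y)
\le|\Omega|^{N-j}\deg_jP.$$
\end{proposition}
\begin{proof}
We first show, by induction on $N$, that every perverse sheaf $P'$ on
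$\A^N$ satisfies
\begin{equation}\label{eq:SZ}
\sum_{y\in\Omega^N}\dim\mathcal H^{-i}(P')_y\le|\Omega|^i\deg_iP'
\qquad(0\le i\le N).
\end{equation}
The case $N=0$ is trivial. The left side is subadditive and the right
side is additive, so we may assume that $P'$ is simple. Consider the
hyperplanes $H=\{y_1=\omega\}$ with $\omega\in\Omega$.

Suppose that $P'$ is supported on one of them. Then
$\mathcal H^{-N}(P')=0$, the degrees with $i<N$ may be computed on $H$,
and the inductive hypothesis applies. Otherwise each $P'|_H[-1]$ is
perverse. Then the left side vanishes for $i=0$. For $i\ge1$ we have
$\deg_{i-1}(P'|_H[-1])\le\deg_iP'$ by \eqref{eq:degsemi}, and we add
the inductive bounds for the $|\Omega|$ hyperplanes. This proves
\eqref{eq:SZ}.

Now let $P'$ be the Fourier transform of $P$, so that
$\mathcal H^{j-N}(P')_y=H_c^j(\A^N,P\otimes\cL_y)$. Split any pair of
dual coordinate systems as $x=(x',x'')$ and $y=(y',y'')$, with
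$x',y'\in\A^j$. Integration in $y'$ gives
$$R\Gamma_c(\{y''=v\},P'\otimes\cL_{-u\cdot y'})
=R\Gamma_c(\{x'=u\},P\otimes\cL_{v\cdot x''})[N-2j].$$
Thus $\deg_{N-j}P'=\deg_jP$, and we apply \eqref{eq:SZ} with $i=N-j$.
\end{proof}

Let $X$ be a general affine complete intersection of dimension $a\ge2$
and degrees $d_1,\dots,d_c$, and let $y$ be general. By
\cite[Th\'eor\`eme 5.1.1]{Ka80}, the dimension of $H^a_c(X,\cL_y)$ is
the class of the projective closure of $X$. This is the coefficient of
$T^a$ in $\delta\prod_i(1-(d_i-1)T)^{-1}$, which is at most
$\delta D^a$. By Lemma \ref{lem:semi}, the cone of any complete
intersection $W$ of dimension $w$ with these degrees therefore
satisfies
\begin{equation}\label{eq:conedeg}
\deg_j\big(\overline{\mathbb Q}_{\ell,\widehat W}[w+1]\big)
\le\delta D^{w+1-j}\qquad(0\le j\le w-1).
\end{equation}

\subsection{Random sections}
Let $V$ be as in Theorem \ref{th:ci}. Choose linear forms
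$y_r,\dots,y_{m+1}$ over $\fq$ independently and uniformly, the zero
form being allowed. Define
$$W_r:=V,\qquad W_{w-1}:=W_w\cap\{y_w=0\},\qquad W:=W_m,
\qquad \mathsf N:=|W(\fq)|.$$
Let $\mathcal G$ be the event that $\dim W=m$. It occurs exactly when
$\dim W_w=w$ for every $w$. We write $\Ex[\,\cdot\,;\mathcal G]$ for
the expectation of a variable multiplied by the indicator of
$\mathcal G$.

\begin{proposition}\label{prop:random}
The following assertions hold.
\begin{enumerate}
\item[$(i)$] $\Ex\,\mathsf N=q^{m-r}|V(\fq)|$, and the variance of
$\mathsf N$ is at most $\Ex\,\mathsf N$.
\item[$(ii)$] $\Pr(\mathcal G^c)\le2\delta q^{-m-2}$ and
$\Ex[\mathsf N;\mathcal G^c]\le4\delta^2/q$.
\item[$(iii)$] $\Ex[\beta_{m-i}(W);\mathcal G]\le2\delta D^{m+2-i}q^{-i}$
for $1\le i\le m$.
\end{enumerate}
\end{proposition}
\begin{proof}
The events $z\in W$, for $z\in V(\fq)$, are pairwise independent and
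have probability $q^{m-r}$. This proves $(i)$.

Fix the first choices and suppose that $\dim W_w=w$. The form $y_w$
vanishes on a given component of $W_w$ with probability at most
$q^{-w-1}$. So the dimension fails to drop with probability at most
$\delta q^{-w-1}$. In that case $W_{w-1}$ has at most
$\delta p_w\le2\delta q^w$ rational points, and the conditional
expectation of $\mathsf N$ is at most $2\delta q^{m+1}$. Summing over
$w>m$ gives $(ii)$.

If the dimension does drop and $a<m$, then \eqref{eq:cone} gives
$$\beta_a(W_{w-1})\le\beta_a(W_w)
+\dim H_c^{2w-a}(\widehat W_w,\cL_{y_w}).$$
Apply Proposition \ref{prop:SZ} with $\Omega=\fq$ and $j=w-1-a$,
together with \eqref{eq:conedeg}. The average of the last term over all
$y_w$ is at most $\delta D^{a+2}q^{a+1-w}$. Summing over $w>m$ and
using \eqref{eq:katz}, we obtain $(iii)$ with $i=m-a$.
\end{proof}

\section{Cohomology above the middle degree}\label{sec:above}
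In Sections \ref{sec:above}--\ref{sec:bertini} we fix $m\ge2$ and use
the letter $n$ for $m+1$. The symbols $C$ and $c$ denote positive
constants which depend only on $m$ and may change at each occurrence.
We say that $d$ is \emph{large} if it exceeds such a constant.

\begin{lemma}\label{lem:betti}
Let $X\subset\Pp^n$ be the zero set of forms of degree at most $d$,
with its reduced structure, and let $j:=\dim X$. For $k\ge j$,
$$\dim H^k(X)\le C\,h_X(d)\,d^{\,j-k}.$$
\end{lemma}
\begin{proof}
By decomposing $\Pp^n$ into affine spaces, it suffices to bound
$H^k_c(X)$ for a nonempty $X\subset\A^N$ of dimension at most $j$, with
$N\le n$. Here $h_X(d)$ is replaced by the dimension $h$ of the space
of functions on $X$ given by polynomials of degree at most $d$.

Let $P^a$ be the perverse cohomology sheaves of the constant sheaf of
$X$, and put $\mu_i(X):=\sum_a\deg_iP^a$. We have $P^a=0$ for $a>j$. So
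Proposition \ref{prop:SZ} with $\Omega=\{0\}$ gives
$\dim H_c^k(X)\le\sum_{i\ge k-j}\mu_i(X)$, and it is enough to prove
that
\begin{equation}\label{eq:mu}
\mu_i(X)\le Chd^{-i}.
\end{equation}
The number $\mu_i(X)$ is the total dimension of $H_c^*(X\cap A,\cL_y)$
for general $A$ of codimension $i$ and general $y$. For a subset of
$\A^e$ defined by polynomials of degree at most $d$, such a total
dimension is at most $3^{e+1}\binom{2e+1}{e+1}(2d+1)^e$ by
\cite[\S1.3]{WZ}. Thus $\mu_i(X)\le Cd^{N-i}$. We apply this crude
bound to a set containing many translates of $X$.

Let $K:=\lceil\binom{N+d}{N}/h\rceil$. For each simple constituent $S$
of the sheaves $P^a$, choose a point $z_S$ of its support. Any $K-1$
translates of $X$ lie in the zero set of a nonzero polynomial of degree
at most $d$. It follows that general $v_1,\dots,v_K\in\A^N$ have the
following property: for each $\alpha$ and $S$, some polynomial $u$ of
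degree at most $d$ vanishes on $X+v_{\alpha'}$ for all
$\alpha'\ne\alpha$, but not at $z_S+v_\alpha$. Indeed, each of these
finitely many conditions is constructible, and it holds for general
$v_\alpha$ once the other vectors are fixed.

Let $Y$ be the zero set of all polynomials of degree at most $2d$ that
vanish on the $K$ translates. Multiplying $u$ by the equations of
$X+v_\alpha$, we see that $Y$ and $X+v_\alpha$ coincide on $\{u\ne0\}$.
Hence the translate of $S$ by $v_\alpha$ occurs in the perverse
cohomology of the constant sheaf of $Y$, with the multiplicity that $S$
has for $X$. Its support lies in no other translate of $X$, so
different $\alpha$ give different constituents. Therefore
$K\mu_i(X)\le\mu_i(Y)\le Cd^{N-i}$, which proves \eqref{eq:mu}.
\end{proof}

Let $f$ be a nonzero form of degree $d\ge2$ and
$W:=\{f=0\}\subset\Pp^n$. Let $\fa$ be the ideal sheaf generated by $f$
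and its partial derivatives, and let $Z$ be the subscheme that it
defines. We make no assumption on $Z$, and we put
$$h(W):=h_Z(d).$$
That cohomology above the middle degree requires many singularities is
a known principle; see \cite{Li} for isolated singularities in
characteristic zero and for mild ones in characteristic $p$. We need
the following quantitative form.

\begin{proposition}\label{prop:defect}
Let $h:=h(W)$. For $1\le i\le m$,
$$\beta_{m-i}(W)\le Ch/d\qquad\text{and}\qquad
\beta_{m-i}(W)\le Ch^2d^{-m-i}.$$
If $W$ is irreducible and $h<cd^{m+1}$, then $\beta_{m-1}(W)\le Ch/d^2$.
\end{proposition}
\begin{proof}
We may assume that $Z\ne\emptyset$. Let $I:=H^0(\fa^2(d-1))$, let $B_0$
be the zero set of $I$, and put $B:=B_0\cap W$ and $j:=\dim B$. Then
$0\le j\le m$ and $\dim B_0\le j+1$. By \eqref{eq:hilb},
\begin{equation}\label{eq:B}
\binom{d+j}{j}\le h_B(d)\le h_{B_0}(d)\le2^nh_{\fa^2}(d-1)\le4^nh.
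\end{equation}

Let $\Lambda$ be the span of the products of elements of $I$ by linear
forms, and let $\eta\in\Lambda$ be general. By Lemma \ref{lem:toug},
the family $\{f+t\eta=0\}$ is \'etale locally constant along $t=0$, so
it has no vanishing cycles. Hence its general member $W'$ has the same
Betti numbers as $W$. Moreover $W'\cap B_0=B$.

The linear system spanned by $f$ and $\Lambda$ embeds
$U:=\Pp^n\setminus B_0$ in a projective space, and $W'\setminus B$ is a
general hyperplane section of $U$. For $k:=m+i\ge n$, the isomorphism
\eqref{eq:WL} gives
\begin{align*}
\dim H^k(W')&\le\dim H^k(B)+\dim H_c^{k+2}(U)\\
&\le\dim H^k(B)+\dim H^{k+1}(B_0)+\dim H^{k+2}(\Pp^n).
\end{align*}
The last term equals $\dim H^k(\Pp^m)$. By Lemma \ref{lem:betti} and
\eqref{eq:B},
$$\beta_{m-i}(W)\le Chd^{\,j-m-i}.$$
The first two bounds follow from $j\le m$ and $d^j\le Ch$.

For the last one it suffices to show that $j<m$. Suppose that $W$ is
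irreducible and $j=m$, so that $I$ vanishes on the set $W$. If $f$ is
irreducible, this forces $I=0$. Otherwise $f$ is a proper power, so
$\fa^2\subset(f)$ and again $I=0$. By \eqref{eq:B} we then have
$h\ge4^{-n}\binom{d-1+n}{n}\ge cd^{m+1}$.
\end{proof}

\section{The middle Betti number of a singular
hypersurface}\label{sec:middle}
We keep the notations of Section \ref{sec:above}, and we put
$$\gamma(W):=b_m-\beta_m(W)\ge0,\qquad
\sigma(W):=\sum_{a<m}\beta_a(W).$$
Our aim is to prove that $\gamma(W)\ge c\,h(W)$ for large $d$. We shall
count the singular members of a general pencil through $W$. The main
point is to control the wild ramification at $W$.

Let $X\to\Pp^n$ be the blow--up of $\fa$, with $E$ and $L$ as in Lemma
\ref{lem:vol}. Let $\cP$ be the pullback to $X$ of the bundle of first
order jets of $\cO(d)$. It has rank $n+1$ and is generated by the jets
$j^1g$ of the forms $g$ of degree $d$. The zero scheme of $j^1f$ is
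$E$, so $j^1f$ spans a subbundle $\cO(E)\subset\cP$. The quotient
$\cQ:=\cP/\cO(E)$ has rank $n$.

Fix a general form $g$ of degree $d$. Then $G:=\{g=0\}$ is nonsingular,
and by a dimension count
\begin{equation}\label{eq:gen}
\text{the image of $j^1g$ in $\cQ$ has finitely many zeros, none of
them over $W$.}
\end{equation}
Outside $W$ this zero scheme is the critical scheme of $g/f$. Thus the
members $f+tg=0$ with $t\ne0$ have finitely many singular points in
all. None of them lies in the base locus, and the sum of their Milnor
numbers is $c_n(\cQ)$. Let $\Sw$ be the Swan conductor at $t=0$ of the
middle cohomology of the generic member.

\begin{lemma}\label{lem:swan}
We have $\Sw\le(4n+6)\,\gamma(W)$.
\end{lemma}
\begin{proof}
By the remark following Lemma \ref{lem:semi}, the inertia invariants
have codimension at most $\gamma(W)$. So it suffices to show that all
the breaks are at most $2\nu$, where $\nu:=2n+3$.

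Let $z$ be a closed point of $W$. In affine coordinates centered at
$z$, put $\phi:=f+tg$. Let $\fc=(\phi,\phi_1,\dots,\phi_n)$ in the local
ring of $\A^n\times\A^1$ at $(z,0)$. This ideal is generated by the
coordinates of $j^1f+tj^1g$. Projecting to $\cQ$ and using
\eqref{eq:gen}, we see that $t$ lies in the extension of $\fc$ to
$X\times\A^1$ over this local ring. Hence $t$ is integral over $\fc$.
For an ideal with $n+1$ generators in a regular ring, the
Brian\c con--Skoda theorem \cite{LS} asserts that
$\overline{\fc^{\,n+1}}\subset\fc$. Therefore $t^{n+1}\in\fc$ and
$t^\nu\in t\fc^2$.

Let $R$ be the henselization of $\cfq[t]_{(t)}$. Let $R'$ be the strict
henselization of $\cfq[t,a]_{(t)}$, where $a$ is a new variable. Denote
their fraction fields by $K$ and $K'$. Define
$\iota_0,\iota_1:R\to R'$ by
$$\iota_0(t)=t,\qquad\iota_1(t)=t+at^\nu.$$
The two pullbacks of the pencil have equations $\phi$ and
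$\phi+at^\nu g$. By Lemma \ref{lem:toug}, their henselizations at $z$
are isomorphic over $R'$.

Let $K_1/K$ be the finite Galois extension cut out by the stalks at $z$
of the nearby cycle sheaves $R^i\Psi\mathbb F_\ell$. It is totally
ramified; let $R_1$ be its ring of integers and $\pi$ a uniformizer.
Nearby cycles commute with change of trait
\cite[Th.\ finitude, 3.7]{SGA}. Hence the fields
$K_1\otimes_{\iota_0}K'$ and $K_1\otimes_{\iota_1}K'$ are isomorphic
over $K'$. The ring of integers of the first is
$R_1':=R_1\otimes_{\iota_0}R'$, because an Eisenstein polynomial stays
Eisenstein under $\iota_0$. We thus obtain an embedding
$\iota:R_1\to R_1'$ which extends $\iota_1$.

The derivation $\partial:=\partial/\partial a$ of $R'$ vanishes on
$\iota_0(R)$, so it extends to $R_1'$. Since $\Omega_{R_1/\cfq}$ is
generated by $d\pi$, we have
$$t^\nu=\partial\iota(t)=\iota(dt/d\pi)\cdot\partial\iota(\pi).$$
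It follows that the different $(dt/d\pi)$ of $K_1/K$ has valuation at
most $\nu$, where $t$ has valuation $1$. This valuation equals
$\int_{-1}^\infty(1-|\Gamma^u|^{-1})\,du$, where $\Gamma^u$ is the upper
ramification filtration of $\mathrm{Gal}(K_1/K)$
\cite[Chapter IV]{Se}. Hence $\Gamma^u=1$ for $u>2\nu$.

As $z$ is arbitrary, the ramification groups of $K$ of index $u>2\nu$
act trivially on the sheaves $R^i\Psi\mathbb F_\ell$. They therefore
act unipotently on the cohomology of the geometric generic member with
coefficients in $\mathbb Z/\ell^k$, for every $k$. Being pro--$p$
groups, they act trivially.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $d$ be large and let $H$ be a general hyperplane. Then
$$h(W)\le C\big(\gamma(W)+d\,h_{Z\cap H}(d)\big).$$
\end{lemma}
\begin{proof}
Let $G'=\{g'=0\}$ be a second general hypersurface of degree $d$. For a
complete intersection $Y$, put
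$e(Y):=(-1)^{\dim Y}(\chi(Y')-\chi(Y))$, where $Y'$ is nonsingular with
the same dimension and degrees. Let $e_0,e_1,e_2$ be the values of $e$
at $W$, $W\cap G$ and $W\cap G\cap G'$. Expressing Euler
characteristics by Betti numbers, we find
\begin{equation}\label{eq:e}
e_0\le\gamma(W)+\sigma(W),\qquad e_2\ge-\sigma(W).
\end{equation}
For the second inequality we use two facts. The middle Betti number is
largest in the nonsingular case, and
$\beta_a(W\cap G\cap G')=\beta_a(W)$ for $a<m-2$ by \eqref{eq:WL}.

The total space of the pencil $f+tg$ has Euler characteristic
$\chi(\Pp^n)+\chi(W\cap G)$. Let $\chi_0$ be that of a nonsingular
member. The Grothendieck--Ogg--Shafarevich formula, together with
Deligne's Milnor formula \cite[Expos\'e XVI]{SGA7} at the singular
points with $t\ne0$, gives
$$\chi(\Pp^n)+\chi(W\cap G)=2\chi_0+(-1)^n\big(c_n(\cQ)+e_0+\Sw\big).$$
We subtract the same identity for a nonsingular $f$, and obtain
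\begin{equation}\label{eq:m0}
m_0:=c_n(\cP)-c_n(\cQ)=e_0+e_1+\Sw.
\end{equation}

We repeat the computation for the pencil $f+tg'$ on $G$. The zeros in
\eqref{eq:gen} do not lie over $G$, because $G$ is nonsingular. Hence,
on the preimage of $G$ in $X$, the roles of $\cP$ and $\cQ$ are played
by their quotients by the trivial subbundle spanned by $j^1g$. These
quotients have the same Chern classes as $\cP$ and $\cQ$. Since Swan
conductors are nonnegative,
\begin{equation}\label{eq:m1}
m_1:=L\cdot\big(c_{n-1}(\cP)-c_{n-1}(\cQ)\big)\ge e_1+e_2.
\end{equation}
From \eqref{eq:e}--\eqref{eq:m1} and Lemma \ref{lem:swan} we deduce
that
\begin{equation}\label{eq:m0m1}
m_0\le m_1+C\gamma(W)+2\sigma(W).
\end{equation}

It remains to estimate $m_0$ and $m_1$. Put $M:=L-E$ and
$\Delta_a:=L^n-L^aM^{n-a}$. The divisors $L$ and $M$ are nef and $E$ is
effective, so $\Delta_0\ge\Delta_1\ge\dots\ge\Delta_n=0$. Expanding
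$E^i=(L-M)^i$ gives $|L^{n-i}E^i|\le2^i\Delta_{n-i}$ for $1\le i\le n$.
By the Euler sequence,
$$c(\cP)=\big(1+(1-1/d)L\big)^{n+1},\qquad c(\cQ)=c(\cP)/(1+E).$$
Thus $m_0$ and $m_1$ are linear combinations of the numbers
$L^{n-i}E^i$ with $i\ge1$, with bounded coefficients. Only $i\le n-1$
occurs in $m_1$, so $|m_1|\le C\Delta_1$. Replacing $1-1/d$ by $1$
changes $m_0$ by at most $C\Delta_0/d$, and turns it into the part of
degree $n$ of
$$(1+L)^{n+1}-\frac{(1+L)^{n+1}}{1+L-M}
=(1+L)^{n+1}-\sum_{i\ge0}(1+L)^{n-i}M^i.$$
That part is $\sum_a\Delta_a\ge\Delta_0$. Hence $m_0\ge\Delta_0/2$ for
large $d$.

Lemma \ref{lem:vol} gives $h(W)\le C\Delta_0$. Applied on $H$, it gives
$\Delta_1\le Cd\,h_{Z\cap H}(d)$. Finally $\sigma(W)\le Ch(W)/d$ by
Proposition \ref{prop:defect}. Substituting in \eqref{eq:m0m1} proves
the lemma.
\end{proof}

To remove the last term of Lemma \ref{lem:pencil} we add to $f$ a
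multiple of a power of a linear form, following an idea of L\^e and
Iomdine.

\begin{proposition}\label{prop:drop}
If $d$ is large, then $\gamma(W)\ge c\,h(W)$.
\end{proposition}
\begin{proof}
We use induction on $\dim Z\le m$, the case $Z=\emptyset$ being
trivial. Let $H=\{\lambda=0\}$ be general, and let $W'$ be defined by
$f+\lambda^{d-1}\lambda'$, where $\lambda'$ is a general linear form.
As $W$ is the member $\lambda'=0$ of this family, Lemma \ref{lem:semi}
gives $\gamma(W')\le\gamma(W)$.

By Bertini's theorem $W'$ is nonsingular outside $H$. Along $H$ the two
equations have the same first order jets. So the singular scheme $Z'$
of $W'$ is supported on $Z\cap H$, and the inductive hypothesis gives
$h(W')\le C\gamma(W)$.

The ideal of $Z'$ is contained in $\fa+(\lambda^{d-2})$, and $\lambda$
is not a zero divisor on $\cO_Z$. Filtering by powers of $\lambda$ and
using \eqref{eq:hilb}, we obtain
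$$h(W')\ge\sum_{i=0}^{d-3}h_{Z\cap H}(d-i)\ge c\,d\,h_{Z\cap H}(d).$$
Thus $d\,h_{Z\cap H}(d)\le C\gamma(W)$, and Lemma \ref{lem:pencil}
completes the induction.
\end{proof}

\section{A Bertini theorem for Deligne's estimate}\label{sec:bertini}
Let $V=\{F=0\}\subset\Pp^{r+1}$ be as in Theorem \ref{th:bertini}, and
let $W$ be the random section of Section \ref{sec:average}. On the
event $\mathcal G$ it is a hypersurface of degree $d$ in a space
$\Pp^n$, where $n=m+1$.

\begin{lemma}\label{lem:avh}
We have $\Ex[h(W);\mathcal G]\le Cd^{m+2}/q$.
\end{lemma}
\begin{proof}
For an $(r+2)\times(n+1)$ matrix $A$ put $f:=F\circ A$. Consider the
linear map
$$(u,u_0,\dots,u_n)\mapsto uf+\sum_iu_i\,\partial f/\partial X_i$$
with values in the forms of degree $(n+1)d$, and let $\tau(A)$ be the
dimension of its cokernel. If $f\ne0$, then
$h(\{f=0\})\le h_Z((n+1)d)\le\tau(A)$.

For general $A$ over $\cfq$ the form $f$ is nonsingular, by Bertini's
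theorem. The ideal of $f$ and its derivatives then contains a regular
sequence of $n+1$ forms of degree $d$, so $\tau(A)=0$. Hence some
maximal minor $\Theta$ of the map is a nonzero polynomial in $A$, of
degree at most $Cd^{n+1}$. It vanishes to order at least $\tau(A)$ at
every $A$. The average order of vanishing of a nonzero polynomial at
the $\fq$--points of affine space is at most its degree divided by $q$
\cite{DKSS}. So the average of $\tau(A)$ over the matrices with entries
in $\fq$ is at most $Cd^{n+1}/q$.

At least a quarter of these matrices are injective, and their images
are equidistributed among the subspaces of dimension $n+1$. So are the
kernels of the independent tuples $y_r,\dots,y_{m+1}$. The lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bertini}]
We may assume that $d$ is large. By Proposition
\ref{prop:random}$(ii)$ we have $\Pr(\mathcal G^c)\le C/d$, so we work
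on $\mathcal G$. Write $h:=h(W)$ and $\beta_a:=\beta_a(W)$. By
Proposition \ref{prop:drop} there is $\theta>0$, depending only on $m$,
such that $\beta_m\le b_m-m\theta h$. In view of \eqref{eq:trace}, the
section $W$ satisfies Deligne's estimate as soon as
\begin{equation}\label{eq:good}
\beta_{m-i}\,q^{i/2}\le\theta h\qquad(1\le i\le m).
\end{equation}
Using Markov's inequality, we show that each of these conditions fails
with probability at most $C/d$.

Suppose first that $i\ge2$. By Proposition \ref{prop:defect},
$$(\beta_{m-i}\,q^{i/2})^2\le Ch^2\beta_{m-i}\,q^id^{-m-i}.$$
So \eqref{eq:good} holds unless $\beta_{m-i}\ge cd^{m+i}q^{-i}$.
Proposition \ref{prop:random}$(iii)$ gives
$\Ex[\beta_{m-i};\mathcal G]\le2d^{m+3-i}q^{-i}$. The probability of
failure is therefore at most $Cd^{3-2i}\le C/d$.

Now let $i=1$, and fix a sufficiently small constant $c_0>0$. Suppose
that $\sqrt q\le c_0d^2$. By the last part of Proposition
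\ref{prop:defect}, condition \eqref{eq:good} holds unless $\beta_0\ge1$
or $h\ge cd^{m+1}$. By Proposition \ref{prop:random}$(iii)$ and Lemma
\ref{lem:avh}, these events have probabilities at most $2d^3q^{-m}$ and
$Cd/q$. Both are at most $C/d$, because $m\ge2$ and $q\ge d^2/4$.

Finally, suppose that $i=1$ and $\sqrt q>c_0d^2$. Since
$\beta_{m-1}\le Ch^2d^{-m-1}$, condition \eqref{eq:good} holds unless
$h\ge cd^{m+1}/\sqrt q$. By Lemma \ref{lem:avh}, this has probability
at most $Cd/\sqrt q\le C/d$.
\end{proof}

\section{Estimates for the number of rational points}
By Proposition \ref{prop:random}$(i)$ and the identity
$p_r=q^{r-m}p_m+p_s$,
\begin{equation}\label{eq:mean}
|V(\fq)|-p_r=q^{r-m}(\Ex\,\mathsf N-p_m)-p_s.
\end{equation}
Recall also that $r-m/2=(r+s+1)/2$.

\subsection{An estimate for complete intersections}
\begin{proof}[Proof of Theorem \ref{th:ci}]
We split the expectation of $\mathsf N-p_m$ in \eqref{eq:mean} between
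$\mathcal G$ and $\mathcal G^c$. By \eqref{eq:trace}, the bound
$\beta_m(W)\le b_m$ and Proposition \ref{prop:random}$(iii)$, the
contribution of $\mathcal G$ has absolute value at most
$$q^{r-m/2}\Big(b_m+\sum_{i=1}^m2\delta D^{m+2-i}q^{-i/2}\Big)
\le q^{r-m/2}\big(b_m+7\delta D^{m+1}q^{-1/2}\big).$$
Here we used $2/(1-2^{-1/2})<7$. The remainder is
$$q^{r-m}\,\Ex[\mathsf N;\mathcal G^c]
-\big(q^{r-m}p_m\Pr(\mathcal G^c)+p_s\big).$$
By Proposition \ref{prop:random}$(ii)$, it lies between
$-(2\delta+2)q^s$ and $4\delta^2q^s$.
\end{proof}

\subsection{An estimate for hypersurfaces}
\begin{proof}[Proof of Theorem \ref{th:main}]
For bounded $d$, both assertions about $V$ follow from Theorem
\ref{th:ci}. So let $d$ be large. If $q<d^2/4$, then
$0\le|V(\fq)|\le dp_r$ gives
\begin{equation}\label{eq:trivial}
\big||V(\fq)|-p_r\big|\le2dq^r\le2^{1-m}d^{m+1}q^{r-m/2}
\le b_m\,q^{r-m/2}.
\end{equation}

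Assume now that $q\ge d^2/4$, and put $\mu:=\Ex\,\mathsf N$. Let
$\mathcal B$ be the event $|\mathsf N-p_m|>b_mq^{m/2}$. By Theorem
\ref{th:bertini} we have $\Pr(\mathcal B)\le C/d\le1/2$. The
Cauchy--Schwarz inequality and Proposition \ref{prop:random}$(i)$ give
$$\big|\Ex[\mathsf N-\mu;\mathcal B^c]\big|
=\big|\Ex[\mathsf N-\mu;\mathcal B]\big|\le\sqrt{\mu\Pr(\mathcal B)}.$$
Thus $\mu$ differs by at most $C\sqrt{\mu/d}$ from the mean of
$\mathsf N$ conditioned on $\mathcal B^c$. Consequently
\begin{equation}\label{eq:final}
|\mu-p_m|\le b_mq^{m/2}+C\sqrt{\mu/d}.
\end{equation}
Since $\mu\le2dq^m$, the estimate \eqref{eq:main} follows from
\eqref{eq:final} and \eqref{eq:mean}.

The same inequality shows that $\mu\le C(q^m+d^{m+1}q^{m/2})$.
Inserting this in \eqref{eq:final}, we find that the excess is at most
$$C\big(d^{-1/2}+(d^2/q)^{m/4}\big).$$
This is less than $\varepsilon$ when $d$ and $q/d^2$ both exceed a
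bound depending only on $m$ and $\varepsilon$. For the finitely many
remaining degrees we use Theorem \ref{th:ci} and enlarge $K$.

Finally we treat $V_{\rm sm}$. Cutting $V$ by $m+1$ general linear
combinations of the partial derivatives of $F$, as in \cite[\S4]{CMP},
we obtain a variety of pure dimension $s$ and degree at most $d^{m+2}$
which contains the singular locus. Hence the number of singular
rational points is at most
$$2d^{m+2}q^s=2(d^2/q)^{(m+2)/2}\,q^{r-m/2}.$$
This is absorbed in both assertions if $q\ge d^2/4$ or if $d$ is
bounded. In the remaining case \eqref{eq:trivial} applies to
$V_{\rm sm}$ as well.
\end{proof}

\subsection{Sharpness of the estimates}\label{sec:sharp}
Let $q$ be a square and $d:=\sqrt q+1$. The Hermitian hypersurface
$Y_a:=\{X_0^d+\cdots+X_{a+1}^d=0\}$ is nonsingular of dimension $a$.
Its classical point count \cite{BC} can be written as
$|Y_a(\fq)|-p_a=b_aq^{a/2}$. The cone $V$ of dimension $r$ over $Y_a$
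has a singular locus of dimension $r-a-1$, and
$$|V(\fq)|-p_r=b_a\,q^{r-a/2}.$$

Taking $a=m$ shows that no coefficient smaller than $b_m$ is possible
in \eqref{eq:main}. For odd $m$ we have $b_{m+1}=(d-1)(b_m+1)$. Taking
$a=m+1$ then gives a hypersurface which satisfies the hypotheses of
Theorem \ref{th:main} and has
$$|V(\fq)|-p_r=(b_m+1)\,q^{(r+s+1)/2}.$$
So $C_m\ge1$ for odd $m$, and the order $d^2$ of the threshold in the
second assertion of Theorem \ref{th:main} cannot be lowered.

The order $1/d$ in Theorem \ref{th:bertini} is also optimal for odd
$m$. The rational hyperplanes tangent to $Y_{m+1}$ form a proportion
asymptotic to $1/d$ of all rational hyperplanes. Each of them cuts out
a cone over a copy of $Y_{m-1}$, which has $p_m+(b_m+d-1)q^{m/2}$
rational points.

\end{document}
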